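# IMPLICATIONS OF THE STRANGE SPIN AND SCALAR CHARGE OF THE NUCLEON FOR THE STRANGE-QUARK ELECTRIC DIPOLE MOMENT

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The electric dipole moment (EDM) $d_s$ of the strange quark can cancel the valence-quark contributions to the nucleon EDMs, whatever the values of the tensor charges. We go one order further in the electromagnetic field and calculate the CP-odd two-photon couplings of the nucleon induced by light-quark EDMs. Their leading chiral singularities contain no free parameter. One is a pole fixed by the quark spin fractions $\Delta q$, and shows that the cancellation can never be complete. The other is a logarithm in the spin-independent polarizability. We also relate this polarizability to the scalar charge, by a formula that holds both for a heavy sea quark and for a compact baryon. Assuming the formula for the strange quark in the nucleon, we estimate from HfF$^+$ data that $|d_s|\lesssim10^{-21}\,e$ cm even when both nucleon EDMs cancel, five orders of magnitude below the hyperon limit.

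---

Electric dipole moments are among the sharpest tests of new sources of CP violation. In supersymmetric theories the quark EDMs usually grow with the quark mass, and non-universal soft terms can enhance $d_s$ further. It is therefore important to know how ordinary matter responds to $d_s$.

A model supplies the short-distance coefficients in

$$\mathcal L=\sum_q d_q\,\bar qXq,\qquad X=-\tfrac i2\sigma^{\mu\nu}\gamma_5F_{\mu\nu}=\boldsymbol\Sigma\cdot(\mathbf E+i\gamma_5\mathbf B), \qquad (1)$$

and QCD must supply the matrix elements. Ellis and Flores [1] identified these with the spin fractions $\Delta q$. They found that the strange quark tends to cancel the down quark in the neutron EDM $d_n$, which weakens the constraints on supersymmetric phases. The correct matrix elements are the tensor charges $\delta q$ of the proton:

$$d_p=\delta u\,d_u+\delta d\,d_d+\delta s\,d_s,\qquad d_n=\delta d\,d_u+\delta u\,d_d+\delta s\,d_s . \qquad (2)$$

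Lattice QCD gives $\delta u=0.784(30)$, $\delta d=-0.204(15)$ and $\delta s=-0.0027(16)$ [2]. See [3] for a newer calculation, and [4] for arguments that $\delta s$ should be larger.

Two problems remain. First, this range of $\delta s$ includes zero at 95% confidence, so the neutron limit [5] does not then bound $d_s$ [6]. Second, however well $\delta s$ is known, both nucleon EDMs vanish along the line

$$d_u=d_d=\epsilon\,d_s,\qquad \epsilon=-\frac{\delta s}{\delta u+\delta d},\qquad |\epsilon|\lesssim0.01 . \qquad (3)$$

This is the surviving form of the cancellation in [1]. Hyperons evade both problems, but give weak limits. The static $\Lambda$ moment [7] implies $|d_s|\lesssim2\times10^{-16}\,e$ cm, and $J/\psi$ decays imply $|d_s|<1.3\times10^{-15}\,e$ cm [6].

Here we calculate the next terms in the nucleon effective Lagrangian,

$$\mathcal L_N=N^\dagger\left[d_N\,\boldsymbol\sigma\cdot\mathbf E+\beta_N\,\mathbf E\cdot\mathbf B+\gamma_N\,\boldsymbol\sigma\cdot\nabla(E^2-B^2)+\dots\right]N, \qquad (4)$$

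at order $e\,d_q$ and with nucleon Born terms removed. The reason for doing so is charge conjugation. A strange loop with one photon attached needs at least three gluons to reach the valence quarks. With two photons it couples through the scalar and pseudoscalar channels, where strangeness is known to be appreciable.

Flambaum et al. [8] showed that paramagnetic molecules measure $\beta_N$, and calculated the part due to CP-odd meson–nucleon couplings. Nucleon EDMs were treated in [8, 9]. The work closest to ours is that of Ema, Gao and Pospelov [10], who obtained the molecular signal of charm and bottom EDMs from a $1/m_q$ expansion. That expansion does not apply to $u$, $d$ or $s$.

We first set up the chiral couplings. We take $D_\mu=\partial_\mu+ie_qA_\mu$ and $e>0$, and define the vacuum condensates [11] by

$$\langle\bar qq\rangle=-v_q,\qquad \langle\bar q\sigma^{\mu\nu}q\rangle=e_q\tau_qF^{\mu\nu}.$$

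It follows that

$$\langle\bar qXq\rangle=-2e_q\tau_q\,\mathbf E\cdot\mathbf B,\qquad \langle\bar q(-i\gamma_5X)q\rangle=e_q\tau_q(E^2-B^2). \qquad (5)$$

In the chiral limit $\tau\simeq45$ MeV [12] and $v\simeq(272\ \text{MeV})^3$ [13], so $\chi\equiv\tau/v\simeq2.25\ \text{GeV}^{-2}$. All inputs are quoted at 2 GeV.

Write $q=e^{-i\gamma_5\theta}\psi$, where $\theta=\lambda^a\phi^a/2f$ is the Goldstone matrix. With $m$ and $d$ the diagonal mass and EDM matrices, the relevant terms are

$$\bar\psi\gamma^\mu\gamma_5(D_\mu\theta)\psi+\bar\psi\,e^{-i\gamma_5\theta}(-m+dX)e^{-i\gamma_5\theta}\psi . \qquad (6)$$

The lowest-order vertices we need follow on replacing the bilinears by their vacuum or baryon matrix elements in the chiral limit. This is the usual soft-meson theorem, equivalent to the spurion construction of [4, 14].

We begin with the simpler coupling, $\gamma_N$. Let the quark masses tend to zero in fixed ratios, and let the fields vary slowly on the scale $1/m_\pi$. For the neutral mesons put $\theta=\frac12\,\text{diag}(\varphi_q)$, with $\sum_q\varphi_q=0$. Equations (5) and (6) give

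$$\mathcal L=\sum_q\left[-\tfrac12m_qv\,\varphi_q^2+e_qd_q\tau(E^2-B^2)\varphi_q+\tfrac12(\Delta q)_N\,N^\dagger\boldsymbol\sigma N\cdot\nabla\varphi_q\right]. \qquad (7)$$

The second term is the mesonic counterpart of the CP-odd axion–photon coupling found in [15]. Extremizing the first two terms, with a Lagrange multiplier for the constraint, we find

$$\varphi_q=\vartheta_q-w_q\sum_r\vartheta_r,\qquad \vartheta_q=\frac{\chi e_qd_q}{m_q}(E^2-B^2),\qquad w_q=\frac{1/m_q}{\sum_r1/m_r}. \qquad (8)$$

Thus a quark EDM in an electromagnetic field acts as a local vacuum angle. The last term of (7) now gives our first result:

$$\gamma_N=\frac\chi2\sum_q\frac{e_qd_q}{m_q}\Big[(\Delta q)_N-\sum_rw_r(\Delta r)_N\Big]+O(m_q^{-1/2}). \qquad (9)$$

The remainder follows from power counting. One-loop graphs with lowest-order vertices scale as $e\,d_q/(f^2m_P)$, where $m_P$ is a meson mass. Contact terms are regular in the chiral limit. Only the $\pi^0$ and $\eta$ poles give $1/m_q$.

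We use $\Delta u=0.86$ and $\Delta d=-0.40$ [3], $\Delta s=-0.05$ [13], and $(m_u,m_d,m_s)=(2.16,\,4.70,\,93.5)$ MeV. Then $w_q=(0.674,\,0.310,\,0.016)$. For the neutron, $\sum_rw_r(\Delta r)_n$ nearly vanishes, an accident familiar from axion physics [16]. Hence

$$\gamma_n\simeq\frac\chi2\sum_q\frac{e_qd_q}{m_q}(\Delta q)_n .$$

The spin fractions of [1] do therefore control a CP-odd moment of the neutron, although it is not the EDM. For the proton, $d_s$ alone gives $\gamma_p\simeq2.0\,e\,d_s\ \text{GeV}^{-3}$.

Adding the two nucleons in (9), and using $w_s/m_{u,d}=w_{u,d}/m_s$, we obtain

$$\gamma_p+\gamma_n=\frac{\chi\,(\Delta u+\Delta d-2\Delta s)}{2m_s}\left[w_ue_ud_u+w_de_dd_d-(w_u+w_d)e_sd_s\right]. \qquad (10)$$

On the line (3) the square bracket equals $(0.33+0.35\,\epsilon)\,e\,d_s$. It vanishes only for $\epsilon\simeq-0.95$, far outside any proposed range. At leading chiral order, therefore, *$d_n=d_p=\gamma_p+\gamma_n=0$ implies $d_u=d_d=d_s=0$*. This remains true if $\delta s=0$.

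We turn next to $\beta_N$, which is more accessible experimentally because it adds coherently in a nucleus. It has no meson pole at order $e\,d_q$. Its leading singularity is a logarithm, like that of the neutron EDM induced by the vacuum angle [17].

Place a static nucleon at the origin in constant fields, with $A_0=-\mathbf E\cdot\mathbf r$ and $\mathbf A=\frac12\mathbf B\times\mathbf r$. Consider a transition $N\to YP$, where the meson $P$ has flavours $i\bar j$ and charge $e_P$. Let $a_Y$ and $h_Y$ be the axial and tensor transition charges. Since $-i\gamma_5X$ reduces to $\boldsymbol\sigma\cdot\mathbf B$ between static baryons, (6) gives the vertex

$$V=\frac1{\sqrt2f}\left[a_Y\,\boldsymbol\sigma\cdot\nabla+(d_i+d_j)h_Y\,\boldsymbol\sigma\cdot\mathbf B\right], \qquad (11)$$

acting on the meson field.

To first order in the fields, the meson propagator over a Euclidean time $t$ is the free one times the straight-line gauge phase:

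$$G=G_0(\mathbf x-\mathbf y,t)\left\{1+\frac{e_P}2\left[i\mathbf B\cdot(\mathbf y\times\mathbf x)+t\,\mathbf E\cdot(\mathbf x+\mathbf y)\right]\right\}. \qquad (12)$$

In a baryon basis where the EDMs $d_Y$ are diagonal, second-order perturbation theory gives the spin-averaged shift

$$\delta\mathcal L=\int dt\ \tfrac12\,\text{tr}\left[V_x\,(1+t\,d_Y\boldsymbol\sigma\cdot\mathbf E)\,V_y\,(1-t\,d_N\boldsymbol\sigma\cdot\mathbf E)\right]G\,\Big|_{\mathbf x=\mathbf y=0}. \qquad (13)$$

There are two contributions of order $e\,d_q$. In the first, one vertex supplies $\boldsymbol\sigma\cdot\mathbf B$ and the other differentiates the electric term of (12). The two orderings add to

$$\frac{e_P}{2f^2}\,a_Yh_Y(d_i+d_j)\;tG_0\;\mathbf E\cdot\mathbf B .$$

In the second, both vertices differentiate the magnetic term, which gives $\partial_{x^k}\partial_{y^l}G\to-\frac i2e_P\epsilon_{kln}B_nG_0$. The spin trace is $-i\,t\,(d_Y+d_N)\epsilon_{kln}E_n$, where the opposite sign of $d_N$ in (13) is compensated by its position. The product is

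$$-\frac{e_P}{2f^2}\,a_Y^2(d_Y+d_N)\;tG_0\;\mathbf E\cdot\mathbf B .$$

Now $G_0(0,t)=m_PK_1(m_Pt)/4\pi^2t$. With a short-time cutoff $1/\mu$, we have $\int dt\,tG_0=\ell_P/8\pi^2+\text{const}$, where $\ell_P=\ln(\mu^2/m_P^2)$. Our second result is therefore

$$\beta_N=\sum_{Y,P}\frac{e_P\,\ell_P}{(4\pi f)^2}\,a_Y\left[(d_i+d_j)h_Y-a_Y(d_Y+d_N)\right]+\beta_N^0(\mu)+O(m_P), \qquad (14)$$

where the contact term $\beta_N^0$ is independent of the quark masses.

No other graph contributes to the logarithm. A meson loop attached to a single baryon vertex has no term linear in a constant field. The static baryon's charge does not couple, because $A_0(0)=0$. Magnetic moments, recoil and purely mesonic EDM vertices each cost a further power of $m_P$. The decuplet keeps a finite mass gap in the chiral limit and so enters only $\beta_N^0$.

For the coefficient of $d_s$, the SU(3) couplings are as follows.

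| Channel | $a_Y$ | $h_Y$ | $(d_Y+d_N)/d_s$ |
|---|---|---|---|
| $p\to\Lambda K^+$ | $-(2\Delta u-\Delta d-\Delta s)/\sqrt6$ | $-(2\delta u-\delta d-\delta s)/\sqrt6$ | $(2\delta u-\delta d+5\delta s)/3$ |
| $n\to\Sigma^-K^+$ | $\Delta d-\Delta s$ | $\delta d-\delta s$ | $\delta d+\delta s$ |

The channel $p\to\Sigma^0K^+$ contributes half as much as $n\to\Sigma^-K^+$, and the pion loops are proportional to $\delta s$. Setting $\delta s=0$, the logarithms are

$$\beta_p^{\log}=\frac{e\,d_s\,\ell_K}{(4\pi f)^2}\left(b_\Lambda+\tfrac12b_\Sigma\right),\qquad \beta_n^{\log}=\frac{e\,d_s\,\ell_K}{(4\pi f)^2}\,b_\Sigma . \qquad (15)$$

With $A_\Lambda=2\Delta u-\Delta d-\Delta s$ and $A_\Sigma=\Delta d-\Delta s$, the coefficients are

$$b_\Lambda=\tfrac16A_\Lambda\left(1-\tfrac13A_\Lambda\right)(2\delta u-\delta d)\simeq0.18,\qquad b_\Sigma=A_\Sigma(1-A_\Sigma)\,\delta d\simeq0.10 .$$

They are fixed by the valence tensor charges and do not vanish with $\delta s$.

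At the physical kaon mass the logarithm is not large, so we also need the remaining part of $\beta_N$. By definition, $\beta_N\,\mathbf E\cdot\mathbf B$ is the spin-averaged change in $\sum_qd_q\int d^3x\,\langle\bar qXq\rangle$ caused by the nucleon. The scalar charge $g_S^q$ is the corresponding change in $\int d^3x\,\langle\bar qq\rangle$. We now show that, in two opposite limits, a sea quark contributes

$$\beta_N=2e_qd_q\,R_q\,g_S^q,\qquad R_q=\frac{\partial\tau_q/\partial\ln\Lambda}{\partial v_q/\partial\ln\Lambda}. \qquad (16)$$

Here $\Lambda$ is the QCD scale, and the derivatives are taken at fixed quark masses and renormalization point.

Suppose first that the baryon is much smaller than the sea-quark loop, as for very heavy valence quarks. The leading term of the multipole expansion then couples it to a local operator quadratic in the gluon field [18]. After spin averaging, this operator is a combination of $G^a_{\mu\nu}G^{a\mu\nu}$ and a traceless symmetric tensor. By Lorentz invariance the tensor cannot shift $\int\langle\bar qq\rangle$. Nor can it shift $\int\langle\bar qXq\rangle$, because $F^{\mu\alpha}\tilde F_\alpha{}^\nu\propto g^{\mu\nu}$ has no traceless part. An insertion of $G^a_{\mu\nu}G^{a\mu\nu}$ at zero momentum is equivalent to a change of $\ln\Lambda$ [19]. Hence, with one constant $\zeta$ characterizing the baryon, (5) gives

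$$g_S^q=-\zeta\,\frac{\partial v_q}{\partial\ln\Lambda},\qquad \beta_N=-2e_qd_q\,\zeta\,\frac{\partial\tau_q}{\partial\ln\Lambda}.$$

Eliminating $\zeta$ gives (16).

Suppose instead that the sea quark is heavy, so that its loop is much smaller than the baryon. Both quark operators then reduce to gluon bilinears, and the traceless part drops out for the same reason. Their ratio is the same in the baryon as in the vacuum, which is again (16). The gluonic terms are $v_q\supset\langle\alpha_sG^2/\pi\rangle/12m_q$ [20] and, from the operator of [10], $\tau_q\supset\langle\alpha_sG^2/\pi\rangle/72m_q^3$.

For massless quarks, dimensional analysis gives $\tau\propto\Lambda$ and $v\propto\Lambda^3$. Up to $O(\alpha_s)$ corrections, therefore,

$$R_q=\frac\chi3\quad(m_q\to0),\qquad R_q=\frac1{6m_q^2}\quad(m_q\gg\Lambda). \qquad (17)$$

The strange quark in the real nucleon lies between the two limits, and *using (16) for it is an assumption*. It is the same assumption that Khatsymovsky, Khriplovich and Zhitnitsky introduced for non-valence scalar operators [21], and that underlies published limits on the strange chromoelectric moment [22].

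Write $\beta_N=\hat\beta\,e\,d_s$. The lattice value $m_sg_S^s=41(9)$ MeV [13], together with $R_s=\chi/3$, gives

$$\hat\beta\simeq-0.22\ \text{GeV}^{-2}. \qquad (18)$$

The logarithm (15) is not contained in (16), and indicates the size of the error. Average it over a nucleus with $Z/A=0.4$, and take $f=0.1$ GeV and $\mu=m_\rho$. It then adds $+0.08\ \text{GeV}^{-2}$, for a total $\hat\beta\simeq-0.14\ \text{GeV}^{-2}$.

Attaching both photons to an electron generates the interaction $(G_F/\sqrt2)\,C_S\,\bar ei\gamma_5e\,\bar NN$. To logarithmic accuracy [8],

$$\frac{G_F}{\sqrt2}|C_S|=\frac{3\alpha m_e}{2\pi}\,\ln\frac M{m_e}\,\left|\frac{Z\beta_p+(A-Z)\beta_n}A\right|, \qquad (19)$$

where $M$ is the scale at which the polarizability is resolved. For a heavy quark, $g_S^q=2m_N/27m_q$ [20]. Equations (16), (17) and (19) then reproduce the magnitude of Eq. (3.6) of [10], which checks our normalization.

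For the strange quark we take $M=m_K$, which gives $|C_S|=6.9\times10^{12}\,|\hat\beta\,d_s|\ \text{GeV}^2/(e\,\text{cm})$. The HfF$^+$ measurement corresponds to $|C_S|<4.5\times10^{-10}$ at 90% confidence [23]. If quark EDMs are the only source of CP violation,

$$|d_s|<6.5\times10^{-22}\,e\,\text{cm}\times\frac{0.1\ \text{GeV}^{-2}}{|\hat\beta|}. \qquad (20)$$

This survives the cancellation (3). On that line, (16) with $g_S^u\simeq g_S^d\simeq8$ suggests that the valence EDMs add about $4\epsilon\ \text{GeV}^{-2}$ to $\hat\beta$. The pion logarithm in (14) adds about $-\epsilon\ \text{GeV}^{-2}$. The net shift is at most about $0.03\ \text{GeV}^{-2}$. The neutron and mercury limits [5, 24] allow $d_u$ and $d_d$ to depart from the line by only several times $10^{-25}\,e$ cm, which has little effect on (20). They also make the nucleon-EDM contributions of [9] negligible. With all three quark EDMs left free, we therefore estimate

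$$|d_s|\lesssim10^{-21}\,e\,\text{cm},\qquad |d_u|,\ |d_d|\lesssim10^{-23}\,e\,\text{cm}. \qquad (21)$$

Closing the line (3) with the hyperon limit instead gives $2\times10^{-16}$ and $2\times10^{-18}\,e$ cm.

The main uncertainty in (21) is $\hat\beta$. The estimate (18) and the logarithm have opposite signs, and $R_s$ has SU(3)-breaking corrections. We have not excluded a stronger cancellation at the physical quark masses, so (21) is an order-of-magnitude estimate and not a confidence limit. To lose the improvement over hyperons, however, $|\hat\beta|$ would have to fall below $3\times10^{-7}\ \text{GeV}^{-2}$. A lattice calculation of the spin-averaged strange tensor current in a weak background field would remove the assumption.

We have also neglected two-nucleon operators and the Coulomb distortion of the electron in (19). The four-photon interaction generated by (8) through the anomaly can be ignored: in the nuclear Coulomb field it is equivalent to $|\hat\beta|\sim10^{-4}\ \text{GeV}^{-2}$.

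In summary, the strange-quark EDM can cancel in the nucleon EDMs, but it cannot decouple from the nucleon. Equations (9) and (14) give non-zero couplings of $d_s$ to the nucleon that are fixed by known constants, and to our knowledge they are the first to do so. Equation (16) extends the heavy-quark result of [10] to light sea quarks under one stated assumption.

We have not improved the determination of $\delta s$. If it has its central lattice value and $d_s$ acts alone, the neutron still gives the stronger limit, $7\times10^{-24}\,e$ cm [6]. Written as $d_s=e\,m_s/M_*^2$, (21) corresponds to $M_*\gtrsim1$ TeV. Reaching loop-suppressed supersymmetric values will need better molecular data and a treatment of the accompanying chromoelectric moments. Present data already indicate how far a strange-quark cancellation can relax the bounds on quark EDMs.
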